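\documentclass[leqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\oo}{\Om_1\cup\Om_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\title{Two-Cell Merging in Any Dimension\\ for an Unfitted Interface Penalty DG--FE Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unfitted methods on Cartesian grids can be stabilized by merging small cut cells into non-overlapping boxes. Han, Wu and Xiao proved that in the plane this can be done with at most four cells per box, and left three dimensions open. We give an algorithm for every dimension $d\ge2$ in which each merged box has exactly two cells. It is a one-pass local rule, and its only geometric hypothesis is a rolling-ball condition. It succeeds for every small-cut threshold $\de<1/d!$ under an explicit criterion on the mesh size. The bound $1/d!$ cannot be raised. The criterion has the optimal order as $\de\to1/d!$, and for $d=2$ also the optimal constant. If both subdomains must share one merged mesh, rows of three cells suffice for small $\de$ on fine grids, and for $d\ge3$ two cells do not. On the merged meshes we prove optimal error estimates, a contrast-independent flux estimate and a cut-independent condition number bound in two and three dimensions.
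\end{abstract}

\section{Introduction}

Diffusion in composite materials and in multi-phase flows leads to elliptic equations whose coefficient jumps across a surface. Let $\Om\subset\mathbb R^d$ be a box, divided by a closed $C^2$ hypersurface $\Ga$ into connected subdomains $\Om_1\Subset\Om$ and $\Om_2$. Our model problem is
\begin{equation}\label{pde}
\begin{cases}
-\nabla\cdot(\al\nabla u)=f&\text{in }\oo,\\
[u]=g_D,\quad[\al\nabla u\cdot\mathbf n]=g_N&\text{on }\Ga,\\
u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
The coefficient equals a constant $\al_i>0$ in $\Om_i$, the unit normal $\mathbf n$ points out of $\Om_1$, and $[v]=v_1-v_2$ with $v_i=v|_{\Om_i}$.

Meshes fitted to $\Ga$ give accurate approximations \cite{CZ} but are costly to generate. Unfitted methods in the style of Hansbo and Hansbo \cite{HH} keep a fixed grid, double the unknowns in the cut cells, and impose the jump conditions weakly. A cell may then have an arbitrarily small part in $\Om_i$, which ruins the conditioning of the linear system. One remedy is a ghost penalty \cite{Bu}. Another is to attach the small cells to larger ones. If aggregates of arbitrary shape are accepted, this is well understood in two and three dimensions \cite{JL,BVM,BE,BCDE}.

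It is harder to make the macro-elements non-overlapping boxes, so that the merged mesh is again Cartesian, as is assumed in \cite{CLX,CLLX}. Chen and Liu \cite{CL,CL2} gave a reliable planar algorithm based on chains of interface elements; see \cite{Liu} for a recent application. The work closest to ours is that of Han, Wu and Xiao \cite{HWX}. They call a cell small if its volume fraction in $\Om_i$ is below $\de$, and they treat the two subdomains separately. For $d=2$ they construct disjoint rectangles of at most four cells \cite[Lemma 5.3 and Theorem 5.4]{HWX}. They assume a restriction on how $\Ga$ meets the cell edges, a local connectivity condition, and
\begin{equation}\label{HWXcrit}
\kappa_mh\le1,\qquad T(\kappa_mh)\le1-2\de,\qquad T(t)=\frac{30t(t+2)}{100t+63},
\end{equation}
where $\kappa_m$ is the maximum curvature and $h$ the side of a cell. These proofs classify planar cut patterns. The three-dimensional case is left for future work in \cite{CL,CLLX,HWX}, and we know of no later solution.

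In this paper we solve the merging problem of \cite{HWX} in every dimension, with the smallest possible macro-elements. Suppose that each side of $\Ga$ is a union of open balls of radius $Rh$, and put
\begin{equation}\label{param}
t=1/R,\qquad\eta=(d!\,\de)^{1/d},\qquad\beta=\big(1+2\eta+4\eta R/\sqrt d\big)^{1/2}.
\end{equation}
Our main result, Theorem~\ref{main}, is as follows. If some $\lambda>\frac12$ satisfies
\begin{equation}\label{crit}
\sum_{m=0}^{d-1}(\lambda+m\beta)^2\le R^2,\qquad
\prod_{m=1}^{d-1}\frac{2\lambda-1}{2\lambda+1+2m\beta}\ge d!\,\de,
\end{equation}
then \emph{Algorithm~\ref{alg} assigns to every small cell a large face neighbor, and no large cell is assigned twice}. We call such an assignment a \emph{pairing}. The criterion holds for every $\de<1/d!$ once $R$ is large enough, so in the plane it reaches the whole range $\de<\frac12$ of \cite{HWX}. For $d=3$ one may take $(\de,R)=(\frac1{100},12)$ or $(\frac1{20},50)$.

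The usual choice of neighbor follows the largest component of the normal (see, e.g., \cite{GAB}), and then two small cells can pick the same one. We add a bias among the coordinate directions whose strength depends on how far the cell reaches into $\Om_i$. With a square-root law for this dependence, a collision contradicts two distance inequalities. No cut patterns have to be classified.

Three further results complete the picture.
\begin{itemize}
\item As $t\to0$, a pairing always exists if $d!\,\de\le1-(d-1)d^{5/4}\sqrt t-O(t)$. It can fail to exist if $d!\,\de\ge1-(\frac2{d-1})^{1/2}d^{3/4}\sqrt t+O(t)$. For $d=2$ the two constants coincide (Theorem~\ref{sharp}).
\item For all $d$ and $t\le1$ we find the exact threshold up to which every small cell has a large face neighbor (Lemma~\ref{feas} and Example~\ref{exball}).
\item For small $\de$ and fine grids, one mesh of boxes with at most three cells serves both subdomains. For $d\ge3$ the number three is optimal (Theorem~\ref{common} and Example~\ref{exthree}).
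\end{itemize}
We also prove the error, flux and condition number estimates of \cite{HWX} on all these meshes, so that they hold for $d=3$ without assuming that a merged mesh exists.

The comparison with earlier work has limits. Our $t$ is at least $\kappa_mh$, because the rolling radius also detects narrow necks. In the plane, \eqref{crit} asks for a finer grid than \eqref{HWXcrit}, and Theorem~\ref{sharp} shows that for small $t$ every pairing must pay this price. On coarser grids Lemma~\ref{feas} still gives a stable method, but its macro-elements need not be boxes. Finally, like \cite{HWX}, we use uniform grids and measure largeness by volume. We do not prove the edge-length conditions of \cite{CL,CLLX}.

Section~\ref{s2} describes the method. Sections~\ref{s3} and~\ref{s4} contain the error and condition number estimates. Section~\ref{s5}, which does not depend on those estimates, presents the merging algorithm and proves its reliability. Section~\ref{s6} gives examples and proves sharpness.

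We write $X\lesssim Y$ for $X\le CY$, and $X\eqsim Y$ if also $Y\lesssim X$. The constant may depend on the subdomains, on $\de$, on the polynomial degree $p$ and on the penalty parameter $\gamma$. It does not depend on $h$, on $\al$, or on how the grid cuts $\Ga$.

\section{The unfitted interface penalty DG--FE method}\label{s2}

Let $\cT_h$ be a uniform partition of $\Om$ into closed cubes of side $h$, called cells. Fix $\de\in(0,\frac12)$. A cell $K$ is \emph{$i$-small} if $0<|K\cap\Om_i|<\de h^d$, and \emph{$i$-large} if $|K\cap\Om_i|\ge\de h^d$. Two meshes $\cM_{h,1},\cM_{h,2}$ are \emph{admissible} if, for $i=1,2$:
\begin{enumerate}[(M1)]
\item the elements of $\cM_{h,i}$ are unions of cells, have disjoint interiors, and cover $\Om_i$;
\item each $M\in\cM_{h,i}$ has $|M\cap\Om_i|\ge\de h^d$, and its bounding box $M^\square$ has sides at most $3h$;
\item only single cells of $\cM_{h,2}$ touch $\partial\Om$.
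\end{enumerate}
An element with more than one cell is called merged. Admissible meshes are constructed in Section~\ref{s5}; those of Theorems~\ref{main} and~\ref{common} have $M=M^\square$.

Let $\mathcal Q_p$, $p\ge1$, denote the polynomials of degree at most $p$ in each variable. The space $V_{h,i}$ consists of the functions that belong to $\mathcal Q_p$ on each $M\in\cM_{h,i}$, are continuous on the union of the unmerged cells, and vanish on $\partial\Om$. Set
\[
V_h=\{v_1\chi_{\Om_1}+v_2\chi_{\Om_2}:\ v_i\in V_{h,i}\}.
\]
Let $S_i$ be the part in $\Om_i$ of the boundaries of the merged elements of $\cM_{h,i}$. On each face in $S_i$ fix a normal, and orient the jump $[\cdot]$ as on $\Ga$. Let $\{\cdot\}$ be the arithmetic mean of the two traces. With piecewise gradients, define
\begin{gather*}
J_S(u,v)=\int_S\Big(\frac\gamma h[u][v]-\{\partial_nu\}[v]-[u]\{\partial_nv\}\Big),\qquad
\cA_i(u,v)=\int_{\Om_i}\nabla u\cdot\nabla v+J_{S_i}(u,v),\\
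a_h=\al_1\cA_1+\al_2\cA_2+\bar\al J_\Ga,\qquad\bar\al=\frac{2\al_1\al_2}{\al_1+\al_2}\in[\al_{\min},2\al_{\min}],\\
f_h(v)=\int_{\oo}fv+\int_\Ga g_N\frac{\al_1v_1+\al_2v_2}{\al_1+\al_2}+\bar\al\int_\Ga g_D\Big(\frac\gamma h[v]-\{\partial_nv\}\Big).
\end{gather*}
The discrete solution $u_h\in V_h$ satisfies $a_h(u_h,v)=f_h(v)$ for all $v\in V_h$. This is the symmetric scheme of \cite{HWX}, with the harmonic weights of \cite{ESZ}. If $u\in H^2(\oo)$ solves \eqref{pde}, integration by parts gives $a_h(u,v)=f_h(v)$ for every piecewise $H^2$ function $v$ that vanishes on $\partial\Om$ and jumps only across $\Ga\cup S_1\cup S_2$. In particular,
\begin{equation}\label{orth}
a_h(u-u_h,v)=0\qquad\forall v\in V_h.
\end{equation}

\section{Error estimates}\label{s3}

In this section and the next, $d\in\{2,3\}$ and the meshes are admissible. The statements and the plan of proof follow \cite{HWX,HuWX}. The main change is Lemma~\ref{smooth}, which replaces the trace transfer argument given for a planar configuration in \cite{HWX}. Put
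\begin{gather*}
|v|_{h,i}^2=\|\nabla v\|_{0,\Om_i}^2+h^{-1}\|[v]\|_{0,S_i}^2,\qquad|v|_{h,\Ga}^2=h^{-1}\|[v]\|_{0,\Ga}^2,\\
\|v\|_*=|v|_{h,1}+|v|_{h,2}+|v|_{h,\Ga},\qquad
\en v^2=\al_1|v|_{h,1}^2+\al_2|v|_{h,2}^2+\bar\al|v|_{h,\Ga}^2,\\
N_i(v)^2=|v|_{h,i}^2+h^{-1}\|v_i\|_{0,\Ga}^2+h\|\{\partial_nv\}\|_{0,S_i}^2+h\|\partial_nv_i\|_{0,\Ga}^2.
\end{gather*}
Note that $\al_{\min}^{1/2}\|v\|_*\lesssim\en v$.

\begin{lemma}\label{local}
For $K\in\cT_h$, $v\in H^1(K)$, $M\in\cM_{h,i}$ and $q\in\mathcal Q_p$,
\begin{gather}
\|v\|_{0,\partial K}^2+\|v\|_{0,\Ga\cap K}^2\lesssim h^{-1}\|v\|_{0,K}^2+h\|\nabla v\|_{0,K}^2,\label{trace}\\
\|q\|_{L^\infty(M^\square)}\lesssim h^{-d}\|q\|_{L^1(M\cap\Om_i)}\lesssim h^{-d/2}\|q\|_{0,M\cap\Om_i}.\label{remez}
\end{gather}
\end{lemma}
\begin{proof}
The bound on $\partial K$ is standard. For the bound on $\Ga$, extend $v$ to $\mathbb R^d$ so that $h^{-1}\|v\|_0+\|\nabla v\|_0$ grows by at most a constant factor. Fix a bounded Lipschitz field $F$ with $F=\mathbf n$ on $\Ga$. Then $\int_\Ga v^2=\int_{\Om_1}\nabla\cdot(v^2F)\lesssim\|v\|_0^2+\|v\|_0\|\nabla v\|_0$, which gives \eqref{trace}.

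The inequality of Brudnyi and Ganzburg \cite{BG} states that $\sup_D|q|\le(4d|D|/|E|)^k\sup_E|q|$ for a convex body $D$, a measurable set $E\subset D$ and a polynomial of total degree $k$. Take $D=M^\square$, and let $E$ be the subset of $M\cap\Om_i$ on which $|q|$ is at most twice its mean over $M\cap\Om_i$. Since $|E|\ge\de h^d/2$, we obtain \eqref{remez}.
\end{proof}

\begin{lemma}\label{approx}
Let $1\le k\le p$ and $v\in H^{k+1}(\oo)$ with $v|_{\partial\Om}=0$. There is $\Pi v\in V_h$ such that $N_i(v-\Pi v)\lesssim h^k|v|_{k+1,\Om_i}$ for $i=1,2$.
\end{lemma}
\begin{proof}
Choose a polynomial $q$ of total degree $k$ with $\|v_i-q\|_{k+1,\Om_i}\lesssim|v|_{k+1,\Om_i}$. Extend $v_i-q$ boundedly to $H^{k+1}(\mathbb R^d)$ and add $q$. This gives an extension $\tilde v_i$ with $|\tilde v_i|_{k+1,\Om}\lesssim|v|_{k+1,\Om_i}$. On $M\in\cM_{h,i}$ let $\Pi v$ be the nodal $\mathcal Q_p$ interpolant of $\tilde v_i$ on $M^\square$. These boxes have bounded overlap, so the usual interpolation estimates and \eqref{trace} give the claim.
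\end{proof}

\subsection{$H^1$ and $L^2$ error estimates}

\begin{lemma}\label{stab}
For $v,w\in V_h$,
\begin{equation}\label{cont}
|\cA_i(v,w)|\lesssim|v|_{h,i}|w|_{h,i},\qquad|J_\Ga(v,w)|\lesssim\|v\|_*\|w\|_*.
\end{equation}
For an argument that is only piecewise $H^2$, the same bounds hold with $N_i$ in place of $|\cdot|_{h,i}$ and $N_1+N_2$ in place of $\|\cdot\|_*$. There is $\gamma_0$, independent of $h$, $\al$ and the cuts, such that for $\gamma\ge\gamma_0$
\begin{equation}\label{coer}
\cA_i(v,v)\ge\tfrac12|v|_{h,i}^2,\qquad a_h(v,v)\ge\tfrac12\en v^2\qquad\forall v\in V_h.
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{local} and the inverse inequality on a cell give
\[
h\|\{\partial_nv\}\|_{0,S_i}^2+h\|\partial_nv_i\|_{0,\Ga}^2\le C\|\nabla v\|_{0,\Om_i}^2\qquad\forall v\in V_h,
\]
with $C$ independent of $\gamma$. The continuity bounds follow from the Cauchy--Schwarz inequality. For \eqref{coer}, use $J_S(v,v)\ge\frac\gamma{2h}\|[v]\|_{0,S}^2-\frac{2h}\gamma\|\{\partial_nv\}\|_{0,S}^2$ and $\bar\al\le2\al_i$.
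\end{proof}

\begin{theorem}\label{energy}
Let $\gamma\ge\gamma_0$ and let $u\in H^{p+1}(\oo)$ solve \eqref{pde}. Then
\[
\en{u-u_h}\lesssim h^p|\al^{1/2}u|_{p+1,\oo},\qquad
\|u-u_h\|_{0,\Om}\lesssim\al_{\min}^{-1/2}h^{p+1}|\al^{1/2}u|_{p+1,\oo}.
\]
\end{theorem}
\begin{proof}
Let $\zeta=u-\Pi u$, $\xi=u_h-\Pi u$ and $\ep_i=h^p|u|_{p+1,\Om_i}$. By \eqref{orth} and Lemmas~\ref{approx} and~\ref{stab},
\begin{equation}\label{resid}
|a_h(\xi,v)|=|a_h(\zeta,v)|\lesssim\sum_i\al_i\ep_i|v|_{h,i}+\al_{\min}(\ep_1+\ep_2)\|v\|_*\qquad\forall v\in V_h.
\end{equation}
Taking $v=\xi$ gives $\en\xi\lesssim\sum_i\al_i^{1/2}\ep_i$. Lemma~\ref{approx} gives the same bound for $\en\zeta$.

Let $\varphi$ solve \eqref{pde} with source $e=u-u_h$ and zero jumps. The uniform regularity estimate of \cite{HZ} reads $|\al\varphi|_{2,\oo}\lesssim\|e\|_{0,\Om}$. Hence
\[
\|e\|_{0,\Om}^2=a_h(\zeta-\xi,\varphi-\Pi\varphi)\lesssim h|\al^{1/2}\varphi|_{2,\oo}\sum_i\al_i^{1/2}\ep_i
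\lesssim h\al_{\min}^{-1/2}\|e\|_{0,\Om}\sum_i\al_i^{1/2}\ep_i.\qedhere
\]
\end{proof}

\subsection{Flux error estimate}

\begin{lemma}\label{smooth}
For every $w\in V_{h,i}$ there is $W\in H^1(\Om_i)$ with
\[
\|\nabla W\|_{0,\Om_i}+h^{-1}\|W-w\|_{0,\Om_i}+h^{-1/2}\|W-w\|_{0,\partial\Om_i}\lesssim|w|_{h,i}.
\]
\end{lemma}
\begin{proof}
A bounded connected Lipschitz domain satisfies the local Poincar\'e inequality
\[
\min_c\|w-c\|_{L^1(\Om_i\cap B(x,r))}\le Cr\,|Dw|\big(\Om_i\cap B(x,Cr)\big)
\]
for all $x$, all $r>0$ and all $w$ of bounded variation. For small $r$ this follows by flattening the boundary, and for the other $r$ from the global inequality. In our case $|Dw|$ is $|\nabla w|\,dx$ plus $|[w]|\,ds$ on $S_i$.

For each grid vertex $x$ in an element of $\cM_{h,i}$, let $c_x$ be a minimizing constant for $r=4\sqrt d\,h$. Let $\mu_x$ be the seminorm $|w|_{h,i}$ with its integrals restricted to $B(x,Cr)$. The ball $B(x,r)$ contains every element $M\ni x$. Thus \eqref{remez} and the Cauchy--Schwarz inequality give $\|w-c_x\|_{L^\infty(M)}\lesssim h^{1-d/2}\mu_x$ for these elements.

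Put $W=\sum_xc_x\psi_x$, where $\psi_x$ are the multilinear hat functions of $\cT_h$. On a cell $K\subset M$ we have $W-w=\sum_x(c_x-w)\psi_x$ and $\nabla W=\sum_x(c_x-w)\nabla\psi_x$. Therefore
\[
h^{-1}\|W-w\|_{0,K}+\|\nabla W\|_{0,K}\lesssim\sum_{x\in K}\mu_x.
\]
Square and sum, using $\sum_x\mu_x^2\lesssim|w|_{h,i}^2$. The boundary term follows from \eqref{trace} and the inverse inequality.
\end{proof}

\begin{lemma}\label{ext}
For every $w\in V_{h,i}$ there is $v\in V_h$ such that $v-w$ is constant in $\Om_i$ and $\|v\|_*\lesssim|w|_{h,i}$.
\end{lemma}
\begin{proof}
Take $W$ from Lemma~\ref{smooth} and let $c$ be its mean. Extend $W-c$ to $G\in H^1(\Om)$ with $\|G\|_{1,\Om}\lesssim|w|_{h,i}$. If $i=1$, a fixed cut-off lets us take $G\in H_0^1(\Om)$. Define $g\in V_{h,3-i}$ as the Scott--Zhang interpolant \cite{SZ} of $G$ on the unmerged cells, and as the mean of $G$ over $M^\square$ on each merged element $M$. Then
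\[
\sum_{M\in\cM_{h,3-i}}\big(h^{-2}\|G-g\|_{0,M}^2+\|\nabla(G-g)\|_{0,M}^2\big)\lesssim|w|_{h,i}^2.
\]
Since $G$ has no jumps, \eqref{trace} gives $|g|_{h,3-i}+h^{-1/2}\|G-g\|_{0,\Ga}\lesssim|w|_{h,i}$. Take $(v_1,v_2)=(w-c,g)$ if $i=1$, and $(v_1,v_2)=(g+c,w)$ if $i=2$. On $\Ga$ we have $|[v]|\le|w-W|+|G-g|$, and the bound follows.
\end{proof}

The next proof uses the extension argument of Burman, Guzm\'an, S\'anchez and Sarkis \cite{BGSS}.

\begin{theorem}\label{flux}
Under the hypotheses of Theorem~\ref{energy},
\[
\|\al\nabla(u-u_h)\|_{0,\oo}\lesssim h^p|\al u|_{p+1,\oo}.
\]
\end{theorem}
\begin{proof}
Let $\al_i=\al_{\max}$, $k=3-i$ and $E=\al_1\ep_1+\al_2\ep_2$. The bound on $\en\xi$ gives $\al_k\|\xi\|_*\lesssim\al_k^{1/2}\en\xi\lesssim E$. Apply Lemma~\ref{ext} to $w=\xi_i$. By \eqref{coer}, \eqref{resid} and \eqref{cont},
\[
\tfrac12\al_i|\xi|_{h,i}^2\le\al_i\cA_i(\xi,v)=a_h(\xi,v)-\al_k\cA_k(\xi,v)-\bar\al J_\Ga(\xi,v)\lesssim E\|v\|_*\lesssim E|\xi|_{h,i}.
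\]
Hence $\al_1|\xi|_{h,1}+\al_2|\xi|_{h,2}\lesssim E$. Lemma~\ref{approx} gives the same bound for $\zeta$.
\end{proof}

\section{Estimate of the condition number}\label{s4}

Let $\mathbf A$ be the matrix of $a_h$ in the nodal basis, where the nodes of $M$ are those of the box $M^\square$.

\begin{lemma}\label{poinc}
Every $v\in V_h$ satisfies $\al_{\min}^{1/2}\|v\|_{0,\Om}\lesssim\en v\lesssim\al_{\max}^{1/2}h^{-1}\|v\|_{0,\Om}$.
\end{lemma}
\begin{proof}
The upper bound follows from Lemma~\ref{local} and the inverse inequality. For the lower bound, let $W_i$ be given by Lemma~\ref{smooth} for $v_i$. Since $v$ vanishes on $\partial\Om$, Friedrichs' inequality gives
\[
\|W_2\|_{1,\Om_2}\lesssim\|\nabla W_2\|_{0,\Om_2}+\|W_2\|_{0,\partial\Om}\lesssim\|v\|_*.
\]
Moreover $\|W_1-W_2\|_{0,\Ga}\lesssim h^{1/2}\|v\|_*$, so $\|W_1\|_{0,\Om_1}\lesssim\|\nabla W_1\|_{0,\Om_1}+\|W_1\|_{0,\Ga}\lesssim\|v\|_*$. Lemma~\ref{smooth} now gives $\|v\|_{0,\Om}\lesssim\|v\|_*$.
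\end{proof}

By \eqref{remez}, the nodal vector $\mathbf v$ of $v\in V_h$ satisfies $\|v\|_{0,\Om}^2\eqsim h^d|\mathbf v|^2$. By Lemma~\ref{stab}, $\mathbf v^T\mathbf A\mathbf v\eqsim\en v^2$. Together with Lemma~\ref{poinc}, this proves the following.

\begin{theorem}\label{cond}
If $\gamma\ge\gamma_0$, then $\operatorname{cond}(\mathbf A)\lesssim(\al_{\max}/\al_{\min})\,h^{-2}$.
\end{theorem}

\section{A merging algorithm}\label{s5}

From now on $d\ge2$ is arbitrary, and lengths are scaled so that $h=1$. Put $\omega_1=\Om_1$ and $\omega_2=\mathbb R^d\setminus\overline\Om_1$. We use three assumptions.
\begin{enumerate}[(I)]
\item $\dist(\Ga,\partial\Om)>2$.
\item Each $\omega_i$ is a union of open balls of radius $R$.
\item With $\eta,\beta$ as in \eqref{param}, some $\lambda>\frac12$ satisfies \eqref{crit}.
\end{enumerate}

\begin{remark}
Assumption (I) keeps the cut cells and their face neighbors away from $\partial\Om$. Assumption (II) holds for every $R$ below the reach of $\Ga$ \cite{Fe}, which is positive for a $C^2$ interface. A large ball is a union of smaller ones, so a fixed $R$ remains valid when the grid is refined. Assumption (III) forces $\eta<1$.
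\end{remark}

We begin with two volume estimates.

\begin{lemma}\label{half}
Let $c\in[0,\infty)^d\setminus\{0\}$ and $0<\eta\le1$. Then
\[
\big|\{y\in[0,1]^d:\ c\cdot y<\eta|c|/\sqrt d\}\big|\ge\eta^d/d!.
\]
\end{lemma}
\begin{proof}
We use induction on $d$; the case $d=1$ is clear. The set for $\eta$ contains $\eta$ times the set for $1$, so let $\eta=1$. Normalize $|c|^2=d$, and let $c_d=1-x$ be the smallest entry, so that $0\le x\le1$. For $c'=(c_1,\dots,c_{d-1})$ put
\[
\mu^2=\frac{|c'|^2}{d-1}=1+\frac{2x-x^2}{d-1},\qquad\text{whence}\qquad1\le\mu\le1+\frac x{d-1}.
\]
Apply the induction hypothesis to the slice at height $y_d$, with parameter $(1-c_dy_d)/\mu$. The volume is at least
\[
\int_0^1\frac{(1-c_dy_d)^{d-1}}{(d-1)!\,\mu^{d-1}}\,dy_d=\frac{1+x+\dots+x^{d-1}}{d!\,\mu^{d-1}}.
\]
Since $\binom{d-1}k\le(d-1)^k$, we have $\mu^{d-1}\le1+x+\dots+x^{d-1}$.
\end{proof}

Let $K=I_1\times\dots\times I_d$ be a cell, let $z\in\mathbb R^d$, and put $a_l=\dist(z_l,I_l)$. If $a_j>0$, denote by $K^j$ the face neighbor obtained by moving $K$ one step towards $z$ along the $j$th axis.

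\begin{lemma}\label{ballvol}
With this notation,
\begin{align}
|K\cap B(z,R)|&\ge\big|\{y\in[0,1]^d:\ |a+y|<R\}\big|,\label{volK}\\
|K^j\cap B(z,R)|&\ge\Big|\Big\{y\in[0,1]^d:\ (a_j-y_j)^2+\sum_{l\ne j}(a_l+y_l)^2<R^2\Big\}\Big|.\label{volKj}
\end{align}
\end{lemma}
\begin{proof}
For every $s>0$, the set $\{x\in I_l:|x-z_l|<s\}$ has length at least $\min\{1,(s-a_l)_+\}$. This is the length of $\{y\in[0,1]:a_l+y<s\}$. Apply Fubini's theorem one coordinate at a time. In the $j$th coordinate of $K^j$, use instead the exact parametrization $|x_j-z_j|=|a_j-y_j|$.
\end{proof}

The next lemma decides when a large neighbor exists. Put $\rho=R/\sqrt d$ and
\[
\Lambda_d(R)=|Y|,\qquad Y=\{y\in[0,1]^d:\ |y|^2<2\rho(y_1-y_2-\dots-y_d)\}.
\]
The set $Y$ lies in a simplex of volume $1/d!$, so $\Lambda_d(R)\le1/d!$. The idea of comparing with an inscribed ball comes from \cite[Lemma 5.3]{HWX}, where the area $\Lambda_2(1/t)$ appears and is bounded below by $(1-T(t))/2$.

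\begin{lemma}\label{feas}
Assume {\rm(I)}, {\rm(II)}, $R\ge1$ and $\de\le\Lambda_d(R)$. Then every $i$-small cell has an $i$-large face neighbor.
\end{lemma}
\begin{proof}
Let $K$ be $i$-small and let $B(z,R)\subset\omega_i$ meet $K$, so that $|a|<R$. If $a=0$, then \eqref{volK} gives $|K\cap\omega_i|\ge1/d!\ge\de$, which is impossible. Relabel the axes so that $\mu=a_1=\max_la_l>0$. For $y\in Y$ put $s=y_1-\sum_{l\ge2}y_l\in(0,1]$. Then
\[
(a_1-y_1)^2+\sum_{l\ge2}(a_l+y_l)^2\le|a|^2+|y|^2-2\mu s<|a|^2+2(\rho-\mu)s.
\]
If $\mu\ge\rho$, the right side is less than $R^2$. If $\mu<\rho$ and $d(\rho+\mu)\ge2$, it is at most $d\mu^2+d(\rho^2-\mu^2)=R^2$. In both cases $K^1$ is large by \eqref{volKj}.

There remains the case $d(\rho+\mu)<2$. Then $d\le3$, $\rho<1$ and $\mu<(2-\sqrt d)/d$. Apply \eqref{volK} to $K^1$, whose first interval contains $z_1$. It shows that $|K^1\cap\omega_i|$ is at least the volume of one orthant of the unit ball minus $(d-1)\mu$. This exceeds $\frac\pi4-0.3$ for $d=2$ and $\frac\pi6-0.18$ for $d=3$, and both numbers exceed $\frac13$. On the other hand $\Lambda_3\le\frac16$, and $\rho<1$ gives $\Lambda_2\le\int_0^1(y-y^2/2)\,dy=\frac13$.
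\end{proof}

Attaching each small cell to any large face neighbor already gives admissible meshes. To obtain boxes, we choose the neighbors so that none is chosen twice. Let
\[
Z_i=\{z:\ B(z,R)\subset\omega_i\}.
\]
This set is closed, and (II) says that $\omega_i=\{x:\dist(x,Z_i)<R\}$.

\begin{algorithm}[Two-cell merging]\label{alg}
For $i=1,2$ and for each $i$-small cell $K=I_1\times\dots\times I_d$, independently of all other cells:
\begin{enumerate}[1.]
\item Find a point $z\in Z_i$ nearest to $K$. Put $a_l=\dist(z_l,I_l)$ and $r=|a|=\dist(K,Z_i)$.
\item Compute the bias $b=\big(\beta^2-2(R^2-r^2)\big)^{1/2}$.
\item Let $j$ be the smallest index $l\in\{1,\dots,d\}$ that maximizes $a_l-lb$.
\item Form the macro-element $M_i(K)=K\cup K^j$.
\end{enumerate}
The mesh $\cM_{h,i}$ consists of these macro-elements and the remaining $i$-large cells.
\end{algorithm}

\begin{theorem}\label{main}
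Let $d\ge2$ and assume {\rm(I)--(III)}. Then Algorithm~\ref{alg} is well defined, and for $i=1,2$:
\begin{enumerate}[(i)]
\item the partner $K^j$ of every $i$-small cell $K$ is $i$-large;
\item distinct $i$-small cells have distinct partners.
\end{enumerate}
Thus the merged elements of $\cM_{h,i}$ are boxes of exactly two cells with disjoint interiors, and the meshes are admissible. For $d=2,3$, Theorems~\ref{energy}, \ref{flux} and~\ref{cond} hold on them.
\end{theorem}

\begin{proof}
Fix $i$ and an $i$-small cell $K$. Put $\sigma=R^2-r^2$, which is positive because $K$ meets $\omega_i$.

\emph{Step 1: the bias satisfies $1<b<\beta$.} Let $c_l=2a_l+1$. For $y\in[0,1]^d$ we have $|a+y|^2\le r^2+c\cdot y$. By \eqref{volK},
\[
\eta^d/d!=\de>|K\cap\omega_i|\ge|\{y\in[0,1]^d:\ c\cdot y<\sigma\}|.
\]
Lemma~\ref{half} therefore gives $\sigma<\eta|c|/\sqrt d\le\eta(2R/\sqrt d+1)=(\beta^2-1)/2$. Since $b^2=\beta^2-2\sigma$, the claim follows.

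\emph{Step 2: the partner is large.} Let $m(l)\in\{0,\dots,d-1\}$ be the residue of $l-j$ modulo $d$. The map $l\mapsto m(l)$ is a bijection, and the choice of $j$ gives
\begin{equation}\label{al}
a_l\le a_j+(l-j)b\le a_j+m(l)b.
\end{equation}
Hence $\sum_m(a_j+mb)^2\ge r^2$. Replacing $b$ by $\beta$ decreases no term, and it increases the term $m=1$ by at least $\beta^2-b^2=2\sigma$. Thus
\[
\sum_{m=0}^{d-1}(a_j+m\beta)^2\ge r^2+2\sigma>R^2.
\]
Comparison with the first inequality in \eqref{crit} yields
\begin{equation}\label{aj}
a_j>\lambda>\tfrac12.
\end{equation}
In particular $K^j$ is defined, and it belongs to $\cT_h$ by (I).

Since $y_l^2\le y_l$ and $r<R$, the set on the right of \eqref{volKj} contains every $y\in[0,1]^d$ with $\sum_{l\ne j}(2a_l+1)y_l\le(2a_j-1)y_j$. By \eqref{al} it contains the simplex
\[
\Big\{y\ge0:\ y_j\le1,\ \sum_{l\ne j}\big(2a_j+1+2m(l)\beta\big)y_l\le(2a_j-1)y_j\Big\}\subset[0,1]^d.
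\]
Consequently
\[
|K^j\cap\omega_i|\ge\frac1{d!}\prod_{m=1}^{d-1}\frac{2a_j-1}{2a_j+1+2m\beta}.
\]
Each factor increases with $a_j$, so \eqref{aj} and \eqref{crit} prove (i).

\emph{Step 3: no partner is shared.} Suppose that another $i$-small cell $L$ has the same partner as $K$. Denote its data by $a',r',b'$ and its chosen index by $k$. By symmetry we may assume $j\le k$.

Let $j=k$. Then $K$ and $L$ lie on opposite sides of the partner. Choose the $j$th coordinate so that their intervals are $[0,1]$ and $[-2,-1]$, and $z_j=-a_j$. By \eqref{aj},
\[
\dist(z_j,[-2,-1])=\max\{1-a_j,\,0,\,a_j-2\}<a_j.
\]
The other intervals of $K$ and $L$ agree, so $r'\le\dist(z,L)<r$. Exchanging $K$ and $L$ gives $r<r'$, a contradiction.

Let $m=k-j\ge1$. We reach $L$ from $K$ by one step towards $z$ along the $j$th axis and one step along the $k$th axis. Hence
\[
r'^2\le\dist(z,L)^2\le r^2-a_j^2-a_k^2+(a_j-1)^2+(a_k+1)^2=r^2+2(a_k-a_j)+2.
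\]
Exchanging $K$ and $L$ gives $r^2\le r'^2+2(a_j'-a_k')+2$. Since $K$ chose $j$, we have $a_k-a_j\le mb$. Since $L$ chose $k$ and ties go to the smaller index, we have $a_k'-a_j'>mb'$. Finally, $b'^2-b^2=2(r'^2-r^2)$ by the definition of the bias. Together these give
\begin{equation}\label{key}
4mb'-4<b'^2-b^2\le4mb+4.
\end{equation}
The outer terms show that $b>b'-2/m\ge b'-2$. Step 1 shows that $b>1>2-b'$. Hence $b^2>(b'-2)^2$, that is,
\[
b'^2-b^2<4b'-4\le4mb'-4.
\]
This contradicts \eqref{key} and proves (ii).

Properties (M1) and (M2) follow from (i) and (ii), and (M3) follows from (I).
\end{proof}

\begin{remark}
(i) The proof of (i) and (ii) for $\Om_i$ uses (II) only for $\omega_i$, and it does not use smoothness of $\Ga$. It therefore applies to any union of balls of radius $R$, including sets with reentrant corners or narrow exterior gaps.

(ii) The set $Z_i$ need not be constructed. Let $R$ be below the reach, and let $\phi_i$ be the signed distance to $\Ga$, positive in $\omega_i$. Moving along a normal to the center of the tangent ball shows that $\dist(x,Z_i)=R-\phi_i(x)$ wherever $\phi_i(x)\le R$. So if $x_K$ maximizes $\phi_i$ over $K$, then $r=R-\phi_i(x_K)$ and $a_l=r\,|\partial_l\phi_i(x_K)|$.
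\end{remark}

Algorithm~\ref{alg} produces one mesh for each subdomain, as in \cite{HWX}. We now construct a single mesh for both, as is done for $d=2$ in \cite{CL}. The bound on $R$ below is crude, and the result is meant for fine grids.

\begin{theorem}\label{common}
Let $s=(d!\,\de)^{1/d}/\sqrt d$ and $b=\big(\sum_{m=2}^{d+1}m^2\big)^{-1/2}$. Assume {\rm(I)}, {\rm(II)}, $s<b$ and $R\ge4(\sqrt d+5)^2/(b-s)$. Then $\cT_h$ can be partitioned into straight rows of at most three cells such that, for every row $M$ and $i=1,2$, either $|M\cap\Om_i|=0$ or $|M\cap\Om_i|\ge\de$.
\end{theorem}

The condition $s<b$ means $\de<\frac1{13}$ for $d=2$, and it allows $\de=\frac1{200}$ for $d=3$.

\begin{proof}
For each small cell $K$, let $\nu(K)$ be the normal $\mathbf n$ at some point of $\Ga\cap K$. Let $K$ choose an index $j$ that maximizes $|\nu_l(K)|-lb$. As in \eqref{al}, $\sum_{m=0}^{d-1}(|\nu_j(K)|+mb)^2\ge1$, so $|\nu_j(K)|\ge2b$. If $K$ is $i$-small, draw an \emph{$i$-arrow} from $K$ to $K+(-1)^i\operatorname{sign}(\nu_j(K))e_j$. No cell is small for both subdomains, so each small cell emits one arrow.

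\emph{Step 1: local geometry.} By (II) and compactness, each $P\in\Ga$ has tangent balls $B(P-R\mathbf n(P),R)\subset\omega_1$ and $B(P+R\mathbf n(P),R)\subset\omega_2$. Balls on different sides are disjoint, so $|P-Q\pm R(\mathbf n(P)+\mathbf n(Q))|\ge2R$ for $P,Q\in\Ga$. Adding the squares gives $|\mathbf n(P)-\mathbf n(Q)|\le|P-Q|/R$.

Each argument below involves only cells within five face steps of one small cell. Let $P$ and $\nu$ be the point and normal of that cell, and put $\ep=(\sqrt d+5)^2/R\le(b-s)/4$. On these cells, all normals are within $\ep$ of $\nu$. Moreover, a point $x$ lies in $\omega_i$ whenever $(-1)^i\nu\cdot(x-P)>\ep$. Reflect the axes so that all $\nu_l\ge0$, and define
\[
D_i(K)=\max_{x\in K}\,(-1)^i\nu\cdot(x-P).
\]
Then $D_1(K)+D_2(K)=\sum_l\nu_l$ and $D_1(K-e_l)=D_1(K)+\nu_l$. By Lemma~\ref{half}, a cell with $D_i\ge s+\ep$ is $i$-large. Hence
\begin{equation}\label{depth}
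-\ep\le D_i(K)<s+\ep\qquad\text{if $K$ is $i$-small}.
\end{equation}
Call an index $l$ \emph{steep} if $\nu_l\ge2b-\ep$. Every chosen index is steep. A $1$-arrow has the form $C+e_l\to C$, and a $2$-arrow has the form $C-e_l\to C$. We need three facts.
\begin{enumerate}[(a)]
\item If $K$ is $i$-small and $l$ is steep, then $K+(-1)^ie_l$ is $i$-large. Indeed, its value of $D_i$ is at least $2b-2\ep\ge s+\ep$.
\item Suppose that $j\ne k$ are both chosen by cells in the region. Then no cells $C+e_j$, $C+e_k$ are both $1$-small, and no cells $C-e_j$, $C-e_k$ are both $2$-small. Indeed, the two choices give $|\nu_j-\nu_k-(j-k)b|\le2\ep$. So $|\nu_j-\nu_k|\ge b-2\ep\ge s+2\ep$, and \eqref{depth} cannot hold for both cells.
\item If the head of an arrow is small, then its own arrow points back. By (a) and symmetry, it suffices to consider a $1$-arrow $S\to S-e_j$ with a $2$-small head. Then $\sum_{l\ne j}\nu_l=D_1(S)+D_2(S-e_j)<2s+2\ep<2b-\ep$, so $j$ is the only steep index.
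\end{enumerate}

\emph{Step 2: removing bends.} A \emph{bend} is a $1$-arrow $S=C+e_j\to C$ together with a $2$-arrow $T=C-e_k\to C$, where $j\ne k$. By (b), $T$ is determined by $S$. In all bends simultaneously, turn the arrow of $S$ so that it ends at
\[
C'=S-e_k=T+e_j.
\]
By (a), $C'$ is large for both subdomains. Also
\[
\sum_{l\ne j,k}\nu_l=D_1(S)+D_2(T)<2b-\ep,
\]
so only $j$ and $k$ are steep. Every arrow, turned or not, runs along a chosen index. An arrow into $C'$ along the $j$th axis would thus be the only way to create a new bend there. Such a $1$-arrow is excluded by (b), because $C'+e_k=S$ is $1$-small. Such a $2$-arrow would start at $T$, whose arrow ends at $C$. Hence all arrows into $C'$ run along the $k$th axis.

\emph{Step 3: the rows.} Consider a cell that receives no turned arrow. By (b) it receives at most one arrow of each type. If it receives two, they are parallel, since otherwise one would have been turned. So at every cell all incoming arrows are parallel.

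A small cell receives no turned arrow. If it receives an arrow at all, then by (c) it belongs to a pair of cells pointing at each other. By (a) neither arrow of this pair was part of a bend, and by (a) and (b) the pair receives no other arrow. Every other connected component of the arrows is a cell that is not small, together with one neighbor or two opposite neighbors pointing at it.

Thus all components are rows of two or three cells. Each contains an $i$-small cell, which is $(3-i)$-large, and the $i$-large head of its arrow. The cells outside these rows are not small, and we leave them unmerged.
\end{proof}

\section{Examples and sharpness}\label{s6}

The examples in this section are analytic. We report no numerical experiments.

\begin{example}
Substitution into \eqref{crit} verifies (III) for the following parameters.
\[
\begin{array}{c|ccc|ccc}
d&2&2&2&3&3&3\\\hline
\de&1/25&1/10&1/4&1/100&1/50&1/20\\
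R&3&5&15&12&18&50\\
\text{upper bound for }\beta&2&2.87&5.7&3.56&4.75&8.93\\
\lambda&0.85&1.7&7.3&2.7&4.85&18.5
\end{array}
\]
Lemma~\ref{feas} applies on much coarser grids. For $\rho>\frac12$, the bound $y_l^2\le y_l$ gives $d!\,\Lambda_d(R)\ge\big(\frac{2\rho-1}{2\rho+1}\big)^{d-1}$. For instance, $\Lambda_3(2)>\frac1{40}$.
\end{example}

\begin{example}\label{exball}
Let $\Om_1$ be the ball of radius $R+\ep$ centered at $-(\rho,\dots,\rho)$. It meets $K=[0,1]^d$ in a set of positive volume. As $\ep\to0$, its volumes in $K$ and in $K+e_l$ tend to $0$, while its volume in $K-e_l$ tends to $\Lambda_d(R)$. So if $\de>\Lambda_d(R)$ and $\ep$ is small, $K$ is small and has no large face neighbor. Lemma~\ref{feas} is therefore sharp, and for $\de>1/d!$ no value of $R$ guarantees a pairing.
\end{example}

The gap $1/d!-\Lambda_d(R)$ is $O(t)$. A pairing needs a gap of order $\sqrt t$, whatever algorithm is used to find it.

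\begin{theorem}\label{sharp}
For each $d\ge2$ there are $C_d,t_d>0$ such that the following hold for $t=1/R\le t_d$.
\begin{enumerate}[(i)]
\item If $d!\,\de\le1-(d-1)d^{5/4}\sqrt t-C_dt$, then {\rm(III)} holds.
\item If $d!\,\de\ge1-\big(\frac2{d-1}\big)^{1/2}d^{3/4}\sqrt t+C_dt$, then there are a box $\Om$ and a smooth convex $\Om_1$ satisfying {\rm(I)} and {\rm(II)} whose $1$-small cells admit no pairing.
\end{enumerate}
In particular, for $d=2$ the threshold up to which a pairing is guaranteed is $\de=\frac12-2^{1/4}\sqrt t+O(t)$, and Algorithm~\ref{alg} attains it up to the $O(t)$ term.
\end{theorem}

\begin{proof}
(i) We have $\beta\le\bar\beta:=(3+4\rho)^{1/2}$. Take $\lambda=\rho-(d-1)\bar\beta$, which exceeds $\frac12$ for small $t$. The first inequality in \eqref{crit} holds because $\lambda+m\beta\le\rho$. Since $\bar\beta/\lambda=2d^{1/4}\sqrt t+O(t)$, the product in \eqref{crit} is at least
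\[
1-\sum_{m=1}^{d-1}\frac{1+m\bar\beta}\lambda=1-(d-1)d^{5/4}\sqrt t+O(t).
\]

(ii) We construct a set of small cells with too few large neighbors. Put $n=d-1$, $N_0=(2nR/d^{3/2})^{1/2}$ and $N=\lfloor N_0\rfloor-3$. Define $q>0$ by $dq^2+dN^2/n=R^2$, so that $q=dN_0^2/(2n)+O(1)$. Then
\[
\theta:=\frac{q-N/n}{q+N}=1-\frac2{N_0}+O(t),\qquad
\tau:=\frac{dN^2}{2n(q-N)}\le1-\frac4{N_0}+O(t).
\]
Since $2/N_0=(2/n)^{1/2}d^{3/4}\sqrt t$, a suitable choice of $C_d$ and $t_d$ ensures $0<\tau<\theta<d!\,\de$.

Consider the concave function
\[
G(x)=R^2-(x_1+q)^2-\frac1n(x_2+\dots+x_d+nq)^2.
\]
The set $\{G>0\}$ is the cylinder of radius $R$ around an affine subspace $F$ of codimension two. Write $K_m=m+[0,1]^d$, and let
\[
X=\Big\{m\in\mathbb Z^d:\ \sum_lm_l=0,\ \ m_1\le N,\ \ m_2\le N,\ \ m_l\le0\text{ for }l\ge3\Big\}.
\]
This set is finite. On $X$ we have $m_1\ge-N$, with equality only at $m^*=(-N,N,0,\dots,0)$. For $m\in X$ and all $y\in\mathbb R^d$, concavity gives
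\begin{equation}\label{conc}
\tfrac12G(m+y)\le\frac d{2n}(N^2-m_1^2)-(q+m_1)y_1-\Big(q-\frac{m_1}n\Big)\sum_{l\ge2}y_l.
\end{equation}
In each of the following cells, \eqref{conc} confines $\{G>0\}$ to a simplex.
\begin{itemize}
\item In $K_m$ and $K_{m+e_l}$, with $m\in X$, the volume is at most $\tau^d/d!\le\theta/d!$.
\item In $K_{m-e_l}$, with $m\in X$, $m_1=N$ and $l\ge2$, it is at most $\theta/d!$.
\item In $K_{m^*-e_1}$ it is at most $\big(\frac{q-N}{q+N/n}\big)^n/d!\le\theta/d!$.
\end{itemize}

Take a solid ellipsoid that lies within distance $\ep$ of $F$ and whose interior contains the projection of $X$ onto $F$. Let $\Om_1$ be its open $R$-neighborhood, and let $\Om$ be a large box. Then $\Om_1$ is smooth and convex, and (I) and (II) hold. Moreover, $\Om_1$ contains $X$ and lies in the cylinder of radius $R+\ep$. For small $\ep$, therefore, all $K_m$ with $m\in X$ are $1$-small, and none of the listed cells is $1$-large.

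Every remaining face neighbor of these $K_m$ has the form $K_{m'-e_1}$ with $m'\in X\setminus\{m^*\}$. Indeed, for $K_{m-e_l}$ with $l\ge2$ and $m_1<N$, take $m'=m+e_1-e_l$. Thus $\#X$ small cells have at most $\#X-1$ large neighbors in total, and no pairing exists.
\end{proof}

\begin{example}\label{exthree}
For $d\ge3$, the number three in Theorem~\ref{common} cannot be replaced by two, for any $\de$ and $R$. Dilate a smooth convex body with a flat piece of boundary, and place it so that (II) holds and $\Om_1$ agrees in a large ball about the origin with
\[
\{x:\ x_1+x_2+\ep(x_3-\tfrac12)<0\}.
\]
Label the cells $K_m$ with $m_3=\dots=m_d=0$ by $(m_1,m_2)$. The cells $(0,0)$ and $(1,-1)$ contain a positive volume $O(\ep)$ of $\Om_1$. The cells $(-1,-1)$ and $(0,-2)$ contain a positive volume $O(\ep)$ of $\Om_2$. Their only face neighbors with more than $O(\ep)$ of the subdomain in question are $(-1,0)$, $(0,-1)$ and $(1,-2)$. For small $\ep$, four cells would need distinct partners among three.
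\end{example}

\end{document}
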